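\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\den}{den}

\begin{document}
\title[A criterion for the P\'olya-Carlson dichotomy]{A short proof of a criterion for the P\'olya-Carlson dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Bell, Gunn, Nguyen, and Saunders for a power series over a number field to have the unit circle as a natural boundary when its denominators are controlled only outside a sparse set of indices. The original proof relies on Hankel determinants, P\'olya's inequality, the Subspace Theorem, and the Chebotarev density theorem. We use none of these. Minkowski's theorem supplies a single polynomial, and Cauchy's formula shows that its powers give linear recurrences on a sequence of overlapping intervals. Comparing these intervals yields the criterion.
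\end{abstract}

\maketitle

\section{The P\'olya-Carlson dichotomy with an exceptional set}
We write $\N$ for the positive integers, $\D$ for the open unit disk, and $\T$ for the unit circle. Number fields are subfields of $\C$, and poles are finite poles. The notation $x_n\leq e^{o(n)}$ means that for each $\beta>1$ we have $x_n<\beta^n$ once $n$ is large. The starting point is the classical theorem of P\'olya and Carlson \cite{Car21}:

\begin{theorem}\label{thm:PC}
If $f\in\Z[[z]]$ converges in $\D$ and does not have $\T$ as a natural boundary, then $f$ is a rational function all of whose poles are roots of unity.
\end{theorem}

Let $\den(\alpha)$ be the least positive integer whose product with the algebraic number $\alpha$ is an algebraic integer. The purpose of this paper is to give a simpler proof of the following result of Bell, Gunn, Nguyen, and Saunders \cite[Theorem~1.2]{BGNS23}:

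\begin{theorem}\label{thm:main 1}
Let $K$ be a number field, let $f(z)=\sum_{n\geq 0}a_nz^n\in K[[z]]$, and let $S\subseteq\N$ satisfy $\vert S\cap[1,n]\vert=o(n/\log n)$. Assume that $\sigma(f):=\sum\sigma(a_n)z^n$ converges in $\D$ for each embedding $\sigma:K\rightarrow\C$, and that
\begin{equation}\label{eq:lcm}
\lcm\{\den(a_k):\ k\leq n,\ k\notin S\}\leq e^{o(n)}.
\end{equation}
If $\T$ is not a natural boundary of $f$, then there is a rational function $\sum b_nz^n\in K[[z]]$, all of whose poles are roots of unity, with $a_n=b_n$ for all $n\in\N\setminus S$.
\end{theorem}

\begin{remark}
Taking $K=\Q$ and $S=\emptyset$ recovers Theorem~\ref{thm:PC}, which we do not assume. The set $S$ is what allows the application in \cite[Section~4]{BGNS23} to Artin-Mazur zeta functions on tori of positive characteristic. For related work on dynamical zeta functions, see \cite{BMW14,BHN23}.
\end{remark}

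The only earlier proof that we know of is the one in \cite{BGNS23}. Following Bell, Nguyen, and Zannier \cite{BNZ23}, it multiplies $a_n$ by polynomials in $n$ that vanish on an initial segment of $S$ and applies P\'olya's inequality to the resulting Hankel determinants. This gives recurrences on finite intervals whose characteristic roots are not known in advance. A comparison of ranks over a two-parameter family of multipliers shows that the roots stabilize, so that
\begin{equation}\label{eq:shape}
a_n=R_1(n)\alpha_1^n+\cdots+R_r(n)\alpha_r^n\quad\text{for large $n\notin S$,}
\end{equation}
where the $R_i$ are rational functions. A consequence of the Subspace Theorem from \cite{KMN19} then shows that the $\alpha_i$ are roots of unity. Finally, the Chebotarev density theorem and the prime number theorem show that the $R_i$ are polynomials.

We keep the multipliers of \cite{BNZ23} and the idea from \cite{BGNS23} of patching together neighbouring intervals, and we make three changes. First, every recurrence comes from a power of \emph{one} polynomial $Q$ chosen at the outset. The $\alpha_i$ are therefore fixed, and patching becomes a count of degrees. Second, the $m$-th multiplier vanishes only on $S\cap[m,2cm]$, where $c$ is a constant, so \emph{both} ends of the interval tend to infinity. A pole of $R_i$ would have to lie in all of these intervals for large $m$, hence there is none. Third, the complement of $S$ contains long blocks of consecutive integers, and on such a block each $\alpha_i^n$ can be recovered linearly from the coefficients of $f$. This replaces the Subspace Theorem.

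The tools behind the first change are classical. Small polynomials with integer coefficients go back to Hilbert \cite{Hil94} and Fekete \cite{Fek23}. Lemma~\ref{lem:Q} is a special case of their extension to number fields, for which see Cantor \cite{Can80} and, for the approach by Minkowski's theorem, Chinburg \cite{Chi91}; we prove it from scratch. The contour in Section~\ref{sec:proof}, and the use of a power of $z$ to control its part outside $\T$, come from Szeg\H{o}'s theorem on power series with finitely many distinct coefficients, as presented in \cite[Chapter~11]{Rem98}. Rationality criteria in this circle of ideas appear in \cite{Pol22,Rob68,Can80}, and we claim no novelty for the method when $S=\emptyset$.

The second criterion of Bell, Gunn, Nguyen, and Saunders \cite[Theorem~1.6]{BGNS23} is obtained there by repeating the proof of the first with modified multipliers. We deduce it directly from the statement of Theorem~\ref{thm:main 1}:

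\begin{theorem}\label{thm:main 2}
In the setting of Theorem~\ref{thm:main 1}, assume also that $\den(a_n)\leq e^{o(n)}$ for $n\in S$. If $\T$ is not a natural boundary of $f$, then $f$ itself is a rational function all of whose poles are roots of unity.
\end{theorem}

Section~\ref{sec:prelim} constructs $Q$ and proves the facts that we need about linear recurrences. Both theorems are proved in Section~\ref{sec:proof}.

\section{Preliminary results}\label{sec:prelim}
Besides Cauchy's formula and estimates, we use two textbook theorems. By Minkowski's theorem, a convex symmetric subset of $\R^n$ whose volume exceeds $2^n$ times the covolume of a lattice contains a non-zero point of that lattice. By Kronecker's theorem, a non-zero element $\alpha$ of a number field with $\vert\alpha\vert_v\leq 1$ at every place $v$ is a root of unity.

\subsection{An auxiliary polynomial}
In this subsection $K$ is a number field with no real embedding and $\cO_K$ is its ring of integers. Let $\sigma_1,\ldots,\sigma_d$ represent the pairs of conjugate embeddings of $K$, with $\sigma_1$ the inclusion. They embed $\cO_K$ as a lattice in $\C^d$, whose covolume we denote by $\kappa$.

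\begin{lemma}\label{lem:Q}
Let $I\subsetneq\T$ be a closed arc. There exists $Q\in\cO_K[z]$ with $Q(0)\neq 0$ such that $\vert Q\vert<1$ on $I$ and $\vert\sigma_j(Q)\vert<1$ on $\T$ for $2\leq j\leq d$.
\end{lemma}
\begin{proof}
Pick $\zeta\in\T\setminus I$. The real part of $2z/(\zeta-z)$ equals $-1$ on $I$. Hence for $\lambda>1$ close to $1$, the function $2\exp(2z/(\lambda\zeta-z))$ has modulus less than $1$ on $I$. It is analytic for $\vert z\vert<\lambda$, so one of its Taylor polynomials $T$ satisfies $T(0)=2$ and $\vert T\vert\leq 1$ on $I$.

Let $k$ be large, put $N=k(1+\deg T)$, and identify the complex polynomials of degree less than $N$ with $\C^N$. Let $B$ be the set of those whose coefficients all have modulus less than $1/N$. Define a linear map $\Phi:\C^N\rightarrow\C^N$ by
$$\Phi(z^\ell)=z^\ell T^k\quad(0\leq\ell<k),\qquad \Phi(z^\ell)=z^\ell\quad(k\leq\ell<N).$$
Members of $B$ have modulus less than $1$ on $\T$, and members of $\Phi(B)$ have modulus less than $1$ on $I$. The map $\Phi$ is triangular with determinant $2^{k^2}$, so the convex symmetric set $\Phi(B)\times B^{d-1}$ has volume $4^{k^2}(\pi/N^2)^{dN}$. Since $N=O(k)$, this exceeds $2^{2dN}\kappa^N$ when $k$ is large. By Minkowski's theorem, the set contains $(\sigma_1(Q),\ldots,\sigma_d(Q))$ for some non-zero $Q\in\cO_K[z]$. Dividing $Q$ by a power of $z$ gives $Q(0)\neq 0$ and changes no modulus on $\T$.
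\end{proof}

\subsection{Polynomial-exponential sequences}
Fix distinct non-zero algebraic numbers $\alpha_1,\ldots,\alpha_r$ and positive integers $\nu_1,\ldots,\nu_r$ with sum $\nu$. Consider the sequences
\begin{equation}\label{eq:u}
u_n=\sum_{i=1}^rP_i(n)\alpha_i^n\quad(n\in\Z),\qquad P_i\in\Qbar[x],\quad\deg P_i<\nu_i.
\end{equation}
The following facts are standard.

\begin{lemma}\label{lem:recurrence}
\begin{itemize}
\item[(a)] If $P_i\neq 0$ in \eqref{eq:u}, then there are $t_0,\ldots,t_{\nu-1}\in\Qbar$ such that $\alpha_i^n=t_0u_n+\cdots+t_{\nu-1}u_{n+\nu-1}$ for all $n$.
\item[(b)] If \eqref{eq:u} vanishes at $\nu$ consecutive integers, then every $P_i$ is zero.
\item[(c)] Let $F\in\Qbar[[z]]$ and $\nu\leq M\leq N$. Suppose that the coefficient of $z^n$ in $F(z)\prod_i(1-\alpha_iz)^{\nu_i}$ is zero for $M\leq n\leq N$. Then the coefficients of $F$ agree with a sequence \eqref{eq:u} for $M\leq n\leq N$.
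\end{itemize}
\end{lemma}
\begin{proof}
Let $E$ be the shift $(Eu)_n=u_{n+1}$. The operator $E-\alpha_j$ acts on $P(n)\alpha_i^n$ by replacing $P(x)$ with $\alpha_iP(x+1)-\alpha_jP(x)$. For $j\neq i$ this preserves the degree of $P$. For $j=i$ it kills constants and lowers any positive degree by exactly one. Therefore $(E-\alpha_i)^{\deg P_i}\prod_{j\neq i}(E-\alpha_j)^{\nu_j}$ sends $u_n$ to a non-zero constant times $\alpha_i^n$. This proves (a), and (b) follows because $\alpha_i^n\neq 0$.

By (b) and a count of dimensions, some sequence \eqref{eq:u} agrees with the coefficients of $F$ for $M-\nu\leq n<M$. This sequence is killed by $\prod_i(E-\alpha_i)^{\nu_i}$, which is the recurrence assumed in (c). Hence the agreement continues up to $n=N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main 1} and Theorem~\ref{thm:main 2}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main 1}}
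Write $K_0$ for the given field and put $K=K_0(\sqrt{-1})$. The hypotheses remain valid over $K$, and we define $\sigma_1,\ldots,\sigma_d$ as in Section~\ref{sec:prelim}. By assumption, $f$ continues analytically to an open disk centered at some $\zeta\in\T$. Choose $\delta>0$ so small that this disk contains the set
$$W=\{z:\ 1\leq\vert z\vert\leq 1+\delta,\ \vert\arg(z/\zeta)\vert\leq\delta\}.$$
Let $\Gamma_1$ be the boundary of $\overline{\D}\cup W$, and let $\Gamma_j=\T$ for $2\leq j\leq d$. For every $\rho\in(0,1)$ and every $j$, the function $\sigma_j(f)$ is analytic on and inside the curve $\rho\Gamma_j$.

Let $Q$ be given by Lemma~\ref{lem:Q} for the arc $I=\Gamma_1\cap\T$, and put $q=\deg Q$. The compact set $\{z\in\Gamma_1:\vert Q(z)\vert\geq 1\}$ lies in $\vert z\vert>1$, so we can fix an integer $c>q$ with $\vert Q(z)\vert<\vert z\vert^c$ on $\Gamma_1$. Then $\vert\sigma_j(Q)(z)\vert<\vert z\vert^c\leq\vert z\vert^{2c}$ on $\Gamma_j$ for every $j$. By continuity, there are $\rho,\theta\in(0,1)$ such that $\vert\sigma_j(Q)(z)\vert\leq\theta\min(\vert z\vert^c,\vert z\vert^{2c})$ on $\rho\Gamma_j$ for every $j$. Thus for all $m\in\N$ we have
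\begin{equation}\label{eq:small}
\vert\sigma_j(Q)(z)^mz^{-n}\vert\leq\theta^m\quad\text{for $z\in\rho\Gamma_j$ and $cm\leq n\leq 2cm$.}
\end{equation}

Now put
$$A_m(x)=\prod_{s\in S\cap[m,2cm]}(x-s),\qquad f_m(z)=\sum_{n=0}^\infty A_m(n)a_nz^n,$$
and note that $\deg A_m=o(m/\log m)$.

\begin{proposition}\label{prop:vanishing}
If $m$ is sufficiently large and $cm\leq n\leq 2cm$, then the coefficient of $z^n$ in $Q^mf_m$ is zero.
\end{proposition}
\begin{proof}
Fix $j$ and put $g=\sigma_j(f)$. The function $\sigma_j(f_m)=A_m(z\frac{d}{dz})g$ is analytic on and inside $\rho\Gamma_j$. By compactness, there are $C,\eta>0$ such that for every $z\in\rho\Gamma_j$, the function $t\mapsto g(ze^t)$ is analytic and bounded by $C$ for $\vert t\vert\leq\eta$. Its $\ell$-th derivative at $t=0$ is $(z\frac{d}{dz})^\ell g(z)$. By Cauchy's estimates, this has modulus at most $C\,\ell!\,\eta^{-\ell}\leq C(m/\eta)^\ell$ for $\ell\leq m$. Expanding the product $A_m$ gives, for large $m$,
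\begin{equation}\label{eq:fm}
\vert\sigma_j(f_m)\vert\leq C(m/\eta+2cm)^{\deg A_m}\leq e^{o(m)}\quad\text{on $\rho\Gamma_j$.}
\end{equation}
Let $\gamma\in K$ be the coefficient in question. By Cauchy's formula, \eqref{eq:small}, and \eqref{eq:fm}, we have
$$\vert\sigma_j(\gamma)\vert=\frac{1}{2\pi}\left\vert\int_{\rho\Gamma_j}\sigma_j(Q)^m\,\sigma_j(f_m)\,\frac{dz}{z^{n+1}}\right\vert\leq\theta^me^{o(m)},$$
uniformly in $n$.

On the other hand, $\gamma$ is an $\cO_K$-linear combination of the numbers $A_m(k)a_k$ with $n-qm\leq k\leq n$. These indices lie in $[m,2cm]$ because $c>q$, so the terms with $k\in S$ vanish. By \eqref{eq:lcm}, there is a positive integer $L_m\leq e^{o(m)}$, independent of $n$, with $L_m\gamma\in\cO_K$. When $m$ is large, all conjugates of this algebraic integer have modulus less than $1$. Its norm is then $0$, and so $\gamma=0$.
\end{proof}

Write $Q(z)=Q(0)\prod_{i=1}^r(1-\alpha_iz)^{\mu_i}$ with distinct non-zero $\alpha_i$, so that $\sum_i\mu_i=q$.

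\begin{proposition}\label{prop:patching}
There are polynomials $R_1,\ldots,R_r\in\Qbar[x]$ for which \eqref{eq:shape} holds.
\end{proposition}
\begin{proof}
Let $m$ be large. Proposition~\ref{prop:vanishing} and Lemma~\ref{lem:recurrence}(c) give polynomials $P_{m,i}\in\Qbar[x]$ with $\deg P_{m,i}<m\mu_i$ such that
\begin{equation}\label{eq:window}
A_m(n)a_n=\sum_{i=1}^rP_{m,i}(n)\alpha_i^n\quad\text{for $cm\leq n\leq 2cm$.}
\end{equation}
Computing $A_m(n)A_{m+1}(n)a_n$ from \eqref{eq:window} for $m$ and for $m+1$, we get
$$\sum_{i=1}^r\left(A_{m+1}P_{m,i}-A_mP_{m+1,i}\right)(n)\,\alpha_i^n=0\quad\text{for $c(m+1)\leq n\leq 2cm$.}$$
This range contains $cm-c+1$ integers, while the expression has the form \eqref{eq:u} with $\nu=qm+o(m)$. Since $c>q$, Lemma~\ref{lem:recurrence}(b) shows that $A_{m+1}P_{m,i}=A_mP_{m+1,i}$ for large $m$. In other words, the rational function $R_i:=P_{m,i}/A_m$ is the same for all large $m$.

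A pole of $R_i$ is a root of $A_m$, and hence lies in $[m,2cm]$, for \emph{every} large $m$. There is no such number, so $R_i$ is a polynomial. Finally, every large $n\notin S$ lies in $[cm,2cm]$ for some large $m$, and we may divide \eqref{eq:window} by $A_m(n)\neq 0$.
\end{proof}

Discard the indices $i$ with $R_i=0$, and put $b_n=\sum_iR_i(n)\alpha_i^n$ for $n\geq 0$.

\begin{proposition}\label{prop:roots}
Each remaining $\alpha_i$ is a root of unity.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:recurrence}(a), there are $\nu\in\N$ and $t_0,\ldots,t_{\nu-1}\in\Qbar$ with $\alpha_i^n=\sum_{k<\nu}t_kb_{n+k}$ for all $n\geq 0$. Since $S$ has density zero, infinitely many blocks $\{n,\ldots,n+\nu-1\}$ avoid $S$. For all large such $n$ we have
\begin{equation}\label{eq:block}
\alpha_i^n=t_0a_n+\cdots+t_{\nu-1}a_{n+\nu-1}.
\end{equation}
Let $v$ be a place of $K(\alpha_i,t_0,\ldots,t_{\nu-1})$, with $\vert\cdot\vert_v$ extending the usual or a $p$-adic absolute value on $\Q$. Then $\vert a_k\vert_v\leq e^{o(k)}$ for $k\notin S$. For archimedean $v$ this holds because every $\sigma(f)$ converges in $\D$. For non-archimedean $v$ it follows from $\vert a_k\vert_v\leq\den(a_k)$ and \eqref{eq:lcm}. Taking $n$-th roots in \eqref{eq:block} gives $\vert\alpha_i\vert_v\leq 1$, and Kronecker's theorem applies.
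\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main 1}]
The series $\sum b_nz^n$ is a rational function whose poles are the roots of unity $1/\alpha_i$. If $M$ is a common multiple of their orders, then $b_n$ is a polynomial in $n$ on each residue class modulo $M$. Each class contains infinitely many $n\notin S$, and $b_n=a_n\in K_0$ for all large such $n$. By interpolation these polynomials have coefficients in $K_0$, so every $b_n$ lies in $K_0$. After adding a polynomial in $K_0[z]$ to the series, we have $a_n=b_n$ for all $n\in\N\setminus S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main 2}}
Let $\sum b_nz^n$ be given by Theorem~\ref{thm:main 1}. It suffices to show that $a_n=b_n$ for all large $n$. If this fails, choose $n_1,n_2,\ldots\in S$ with $n_{k+1}\geq 2n_k$ and $a_{n_k}\neq b_{n_k}$. Since $\sum_{n_k\leq n}n_k\leq 2n$, the extra hypothesis gives $\prod_{n_k\leq n}\den(a_{n_k})\leq e^{o(n)}$. Thus \eqref{eq:lcm} still holds with $S\setminus\{n_1,n_2,\ldots\}$ in place of $S$. Let $\sum b_n'z^n$ be the series that Theorem~\ref{thm:main 1} provides for this smaller set.

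The poles of $\sum(b_n-b_n')z^n$ are roots of unity, so for large $n$ the difference $b_n-b_n'$ is a polynomial in $n$ on each residue class to some modulus. It vanishes on $\N\setminus S$, which meets each class infinitely often, and therefore it vanishes for all large $n$. This contradicts $b_{n_k}'=a_{n_k}\neq b_{n_k}$.\qed

\end{document}
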